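\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Gromov compactness beyond totally real submanifolds]
{Gromov compactness for holomorphic discs with rough or
degenerate boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Gromov compactness for holomorphic discs whose boundary
condition need be neither totally real nor a manifold. It may be a
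Lipschitz or subanalytic Lagrangian, the almost complex structure being
merely continuous, or a smooth submanifold with hyperbolic complex
points. The result is sharp in two ways. For a generic submanifold of
half dimension compactness holds if and only if there is no elliptic
point. It holds for all Lagrangian graphs with modulus of continuity
$\mu$ if and only if $\int_0^1\mu(t)\,\rmd t/t$ converges and
$\int_0^1\rmd t/\mu(t)$ diverges.
\end{abstract}

\maketitle


\section{Introduction\label{sec:intro}}

Holomorphic discs are useful because one knows how they degenerate.
Frauenfelder and Zehmisch \cite[Theorem 1.1]{fz15} showed that a bounded
sequence of discs with bounded energy has a subsequence that converges
to a stable map, provided that the almost complex structure is smooth
and the boundaries lie on a smooth totally real submanifold. This
continues the work of Gromov \cite{gr85}, Ye \cite{ye94}, and
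Frauenfelder \cite{fr08}. Many natural boundary conditions are not of
this kind. The spheres in the filling problem have complex tangencies,
and Lagrangian skeleta or unions of Lagrangians are singular.

The weakest regularity assumptions that we know of are those of
Ivashkovich and Shevchishin \cite{is00,is02}. They treat continuous
almost complex structures, totally real immersions of class $C^1$, and
curves of any fixed topological type; see \cite{fro08,isu10} for
refinements in H\"older spaces. Cieliebak, Ekholm, and Latschev
\cite{cel10} let the boundary switch arbitrarily often between the
branches of a cleanly immersed Lagrangian. They need an integrable
structure near the intersection and ask about more general ones. Limits
of discs at a hyperbolic complex point of a surface were analysed by
Bedford and Klingenberg \cite{bk91} and by Gaussier and Sukhov
\cite{gs11}. That analysis is carried out at so-called good points,
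where the structure is integrable and the surface is a special quadric
inside a strictly pseudoconvex hypersurface.

In this article we prove compactness for Lipschitz and subanalytic
boundary conditions and at arbitrary hyperbolic points in all
dimensions. For generic submanifolds and for the regularity of
Lagrangian graphs we determine exactly where compactness ends.

\subsection{Formulation of the theorems}

Let $M$ be a connected Riemannian manifold of dimension $2n$ with a
\emph{continuous} almost complex structure $J$, and let $L$ be a subset
of $M$. A map $u$ from a Riemann surface with boundary to $M$ is
{\bf holomorphic} if it is continuous and of class $W^{1,2}_{\loc}$ up
to the boundary, solves $u_x+J(u)u_y=0$ almost everywhere, and sends the
boundary to $L$. Its {\bf energy} is $E(u)=\frac12\int|\nabla u|^2$. A
{\bf holomorphic disc} is such a map on the closed unit disc $\D$. A
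sequence of discs is {\bf bounded} if the images stay in a compact
subset of $M$ and the boundaries in a compact subset of $L$. We say that
{\bf Gromov compactness holds for $L$} if every bounded sequence of
non-constant holomorphic discs with bounded energy has a subsequence
that Gromov converges to a stable map, see Sections \ref{subsec:stable}
and \ref{subsec:conv}.

A {\bf modulus} is a continuous, concave, increasing function $\mu$ on
$[0,\infty)$ with $\mu(0)=0$. It is called {\bf Dini}, resp.,
{\bf Osgood} if
\[
\int_0^1\frac{\mu(t)}{t}\,\rmd t<\infty,
\qquad\text{resp.,}\qquad
\int_0^1\frac{\rmd t}{\mu(t)}=\infty.
\]
A point $p\in L$ is {\bf weakly totally real} if a neighbourhood $U$ of
$p$ in $M$ carries a continuous $1$-form $\lambda$ with the following
properties:
\begin{itemize}
\item {\bf (Taming):} The distribution $\rmd\lambda$ is bounded and
measurable, and $\rmd\lambda(v,Jv)\geq|v|^2$ almost everywhere.
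\item {\bf (Dini):} There is a Dini modulus $\mu$ with
$|\lambda|\leq\mu\big(\dist(\,.\,,L)\big)$ on $U$.
\item {\bf (Osgood):} There is an Osgood modulus $\sigma$, and for each
$q\in L\cap U$ a constant $C_q$, with
$|\lambda|\leq C_q\,\sigma\big(\dist(\,.\,,q)\big)$ on $U$.
\end{itemize}
No uniform bound on $C_q$ is required. The last two conditions hold if
$\lambda$ is Lipschitz and is zero at all points of $L$.

Suppose next that near $p$ the structure $J$ is smooth and $L$ is a
smooth $n$-dimensional submanifold. A nowhere vanishing $(n,0)$-form
restricts on $L$ to $\beta$ times a local volume form. The zeros of the
complex valued function $\beta$ are the {\bf complex points}, where
$H=TL\cap JTL$ is non-zero. We call $p$ {\bf elliptic}, resp.,
{\bf hyperbolic} if $H_p$ is a complex line and
$\rmd\beta\co H_p\ra\C$ is an isomorphism that preserves, resp.,
reverses the orientation. For the quadric
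$w=|z|^2+\gamma(z^2+\bar z^2)$, $\gamma\geq0$, these are Bishop's cases
$\gamma<1/2$ and $\gamma>1/2$, see \cite{bi65}.

\begin{thm}
\label{mainthm}
Gromov compactness holds for every set $L$ each of whose points is
weakly totally real or hyperbolic. If $L$ is a neighbourhood retract,
the relative homotopy class is preserved in the limit.
\end{thm}

\begin{thm}
\label{thm:examples}
A point $p\in L$ is weakly totally real if, in some chart about $p$, the
set $L$ is contained in one of the following:
\begin{itemize}
\item[(a)] A graph $\{x+\rmi h(x)\}\subset\C^n$, where $J(p)=\rmi$ and
$h$ is Lipschitz with $\|Dh-Dh^T\|_{L^{\infty}}<2$ in the operator norm.
\item[(b)] The image of a Lipschitz retraction $\pi$ with
$\pi^*\omega=0$ almost everywhere, where $\omega$ is a smooth symplectic
form that tames $J(p)$.
\item[(c)] A closed subanalytic set whose strata are isotropic for a
real analytic symplectic form $\omega$ that tames $J(p)$.
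\end{itemize}
\end{thm}

Case (a) contains all graphs with Lipschitz constant less than $1$, and
hence all totally real submanifolds of class $C^1$. The constants $1$
and $2$ are optimal. Case (b) contains Lipschitz Lagrangian submanifolds
and clean intersections of two smooth ones, which answers the question
from \cite{cel10} for bounded sequences of discs. Case (c) contains all
finite unions of real analytic Lagrangian submanifolds, however they
meet.

The hypothesis of Theorem \ref{mainthm} is sharp with respect to both
complex tangencies and regularity.

\begin{thm}
\label{thm:generic}
Let $J$ be smooth and let $N$ be a closed $n$-manifold. For a residual
set of smooth embeddings $N\ra M$, Gromov compactness holds for the
image $L$ if and only if $L$ has no elliptic point.
\end{thm}

A {\bf Lagrangian graph of class $C^{\mu}$} is the graph in
$(\C^n,\rmi)$ of a closed $1$-form on an open subset of $\R^n$ whose
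modulus of continuity is locally $O(\mu)$.

\begin{thm}
\label{thm:modulus}
Gromov compactness holds for all Lagrangian graphs of class $C^{\mu}$,
in all dimensions, if and only if $\mu$ is both Dini and Osgood.
\end{thm}

For instance, $t\log(1/t)$ is allowed, whereas $t\log^{1+\eps}(1/t)$ and
the H\"older moduli $t^{\alpha}$, $\alpha<1$, are not.

We start from the idea, used in \cite{fz15}, of making the boundary
condition Lagrangian for a local exact form. In
Section \ref{sec:lagrangefy} we do this with rough or singular forms and
prove Theorem \ref{thm:examples}. There is no mean value inequality at
the boundary in our setting. It is replaced by a monotonicity lemma in
Section \ref{sec:necks}, where Theorem \ref{mainthm} is proved. Theorems
\ref{thm:generic} and \ref{thm:modulus} are proved in
Section \ref{sec:fails}. Extensions and limitations are discussed in
Section \ref{sec:general}.

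\subsection{Stable maps\label{subsec:stable}}

We follow \cite{fr08,fz15}. Take a finite tree and, for each vertex
$\alpha$, a holomorphic map $u_{\alpha}$ on $\Sigma_{\alpha}=\D$ or
$\C P^1$. Each edge $\{\alpha,\beta\}$ comes with {\bf nodal points}
$z_{\alpha\beta}\in\Sigma_{\alpha}$ and
$z_{\beta\alpha}\in\Sigma_{\beta}$, both interior or both on the
boundary, such that
$u_{\alpha}(z_{\alpha\beta})=u_{\beta}(z_{\beta\alpha})$. Either the
discs form a non-empty subtree and are joined at boundary points, or
there is no disc and one sphere is {\bf pointed} by $\infty$, which is
mapped to $L$. The nodal points on $\Sigma_{\alpha}$, together with
$\infty$ on a pointed sphere, are distinct and form a set $Z_{\alpha}$.

The induced map $\mathbf u$ on the nodal surface is a {\bf stable map}
if, whenever $u_{\alpha}$ is constant, $Z_{\alpha}$ has at least three
points, or $\Sigma_{\alpha}=\D$ and $Z_{\alpha}$ has two points of which
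at least one is interior. We write $E(\mathbf u)=\sum E(u_{\alpha})$.

\subsection{Gromov convergence\label{subsec:conv}}

Holomorphic discs $u^{\nu}$ {\bf Gromov converge} to $\mathbf u$ if
there are automorphisms $\varphi^{\nu}_{\alpha}$ of $\Sigma_{\alpha}$
with the following properties:
\begin{itemize}
\item {\bf (Rescaling):} For each edge,
$(\varphi_{\alpha}^{\nu})^{-1}\circ\varphi_{\beta}^{\nu}\ra
z_{\alpha\beta}$ locally uniformly on
$\Sigma_{\beta}\setminus\{z_{\beta\alpha}\}$.
\item {\bf (Map):} On each compact subset of
$\Sigma_{\alpha}\setminus Z_{\alpha}$ the maps
$u_{\alpha}^{\nu}=u^{\nu}\circ\varphi_{\alpha}^{\nu}$ are eventually
defined and converge to $u_{\alpha}$ in $C^0\cap W^{1,2}$.
\item {\bf (Energy):} For each edge,
$\lim_{\eps\ra0}\lim_{\nu\ra\infty}
E\big(u^{\nu}_{\alpha};B_{\eps}(z_{\alpha\beta})\big)$
is the total energy of the vertices on the side of $\beta$. The
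corresponding limit at the point $\infty$ of a pointed sphere is zero.
Integrals are taken where $u^{\nu}_{\alpha}$ is defined.
\item {\bf (Neck):} We have
$\sup_{\D}\dist(u^{\nu},\mathbf u\circ\pi^{\nu})\ra0$ for suitable
pinching maps $\pi^{\nu}$ from $\D$ to the nodal surface. A pinching map
collapses a circle or an arc to each node, in the pointed case also a
collar of $\partial\D$ to $\infty$, and is an orientation preserving
homeomorphism elsewhere.
\end{itemize}
In particular $E(u^{\nu})\ra E(\mathbf u)$. The last property is not
part of the definition in \cite{fz15}, and our counterexamples do not
rely on it.

Where $J$ is smooth and $L$ is smooth and totally real, holomorphic maps
are smooth by \cite[Theorem 2]{isu10}. There the mean value inequality
and elliptic bootstrapping improve (Map) to
$C^{\infty}_{\loc}$-convergence, see \cite[Chapter 4]{ms04}. Hence
Theorem \ref{mainthm} contains \cite[Theorem 1.1]{fz15}.


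\section{Lagrangefy without smoothness\label{sec:lagrangefy}}

The boundary curve of a holomorphic disc need not be rectifiable. So it
is not automatic that a form which vanishes on $L$ produces no boundary
term in Stokes's formula. In this section we prove that formula. The
letters $c$ and $C$ denote positive constants that may change from line
to line.

\subsection{Stokes charts}

Let $\Omega$ be a relatively open subset of the closed upper half-plane
$\Hp$. A {\bf test function} is a continuous $W^{1,2}$-function with
compact support in $\Omega$. It need not vanish on $\R$.

A {\bf Stokes chart} consists of an open set $U\subset M$, a relatively
closed set $S\subset U$, a bounded Borel $1$-form $\lambda$ on $U$ that
is continuous off $S$, and a Dini modulus $\mu$. We require that for
every holomorphic map $u\co\Omega\ra U$ there is a function $e=e_u$,
integrable on compact subsets of $\Omega$, such that:
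\begin{itemize}
\item {\bf (Stokes):} $\int\phi\,e=-\int\rmd\phi\wedge u^*\lambda$ for
all test functions $\phi$.
\item {\bf (Bounds):} Almost everywhere $|\nabla u|^2\leq e$ and
$|u^*\lambda|\leq\mu\big(\dist(u,L)\big)\sqrt e$. Moreover,
$\nabla u=0$ almost everywhere on $u^{-1}(S)$.
\end{itemize}

\begin{lem}
\label{lem:stokes}
Let $p$ be weakly totally real with form $\lambda$. Then a positive
multiple of $\lambda$ defines a Stokes chart about $p$ with
$S=\emptyset$.
\end{lem}

\begin{proof}
Shrink $U$ to a coordinate ball and multiply $\lambda$ by a constant.
Since $\rmd\lambda$ is bounded and $J$ is continuous, we can arrange
\[
(\rmd\lambda)_x(v,J_yv)\geq|v|_y^2+|J_yv|_y^2
\]
for almost all $x$ and all $y$ in a slightly larger ball. The
mollifications $\lambda_{\eps}$ inherit this inequality. In the interior
of $\Omega$ the form $\rmd(u^*\lambda_{\eps})=u^*\rmd\lambda_{\eps}$
therefore has a density between $|\nabla u|^2$ and $C|\nabla u|^2$. As
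$\lambda_{\eps}\ra\lambda$ uniformly, $\rmd(u^*\lambda)$ has a density
$e$ between the same bounds. This gives (Bounds).

It remains to show that
$D(\phi):=\int\phi\,e+\int\rmd\phi\wedge u^*\lambda$ vanishes. It does
so for $\phi$ supported in the interior. Hence the support $Y$ of $D$ is
a closed subset of $\Omega\cap\R$. By a partition of unity $D(\phi)=0$
if the support of $\phi$ misses $Y$.

Suppose that $Y\neq\emptyset$. Let $L_m$ be the set of $q\in L\cap U$
for which (Osgood) holds with $C_q=m$. These sets are closed in
$L\cap U$ and cover it. Baire's theorem gives an integer $m$ and an open
set $V\subset\Omega$ with $\emptyset\neq Y\cap V\subset u^{-1}(L_m)$.
The function $g=\dist(u,L_m)$ satisfies
$|u^*\lambda|\leq m\,\sigma(g)|\nabla u|$.

Since $\sigma$ is Osgood, there are Lipschitz functions
$\eta_{\eps}\co[0,\infty)\ra[0,1]$ that equal $1$ near $0$, vanish on
$[\eps,\infty)$, and satisfy $|\eta_{\eps}'|\leq1/\sigma$. For $\phi$
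supported in $V$ we get
\[
D(\phi)=D\big(\phi\,\eta_{\eps}(g)\big)
=\int\eta_{\eps}(g)\big(\phi\,e+\rmd\phi\wedge u^*\lambda\big)
+\int\phi\,\eta_{\eps}'(g)\,\rmd g\wedge u^*\lambda.
\]
The last integral is bounded by
$m\int_{\{0<g\leq\eps\}}|\phi||\nabla u|^2$ and tends to zero with
$\eps$. Thus $D(\phi)=\int_{\{g=0\}}\phi\,e$. Taking $\phi$ supported in
the interior we see that $e=0$ almost everywhere on $V\cap\{g=0\}$. So
$D$ vanishes on $V$, which contradicts $Y\cap V\neq\emptyset$.
\end{proof}

\subsection{Whitney extension\label{subsec:whitney}}

Let $f$ be a function and $h$ a field of covectors on a compact set
$X\subset\R^m$. Put $\varpi(x,y)=f(y)-f(x)-h_x(y-x)$ and assume that
\begin{equation}
\label{eq:whitney}
|h_x-h_y|\leq C\mu(|x-y|),\qquad
|\varpi(x,y)|\leq C|x-y|\,\mu(|x-y|)
\end{equation}
for a modulus $\mu$. By the theorem of Whitney and Glaeser, see
\cite{gl58} or \cite[Chapter VI]{st70}, there is a compactly supported
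$C^1$-function $F$ with $F=f$ and $\rmd F=h$ on $X$ such that $\rmd F$
has modulus of continuity $O(\mu)$.

Write $d=\dist(\,.\,,X)$. Where $0<d<1$ the extension is
$F(x)=\sum\chi_j(x)\big(f(p_j)+h_{p_j}(x-p_j)\big)$. Here $p_j\in X$,
and $\chi_j$ is a partition of unity of bounded overlap with
$|\rmd\chi_j|\leq C/d$ and $|x-p_j|\leq Cd$ on the support of $\chi_j$.
If $h$ is the restriction of a smooth form $\lambda_0$, we differentiate
and use $\sum\rmd\chi_j=0$ to obtain, near $X$,
\begin{equation}
\label{eq:whitneybound}
|\lambda_0-\rmd F|(x)\leq Cd+\frac Cd
\max\big\{|\varpi(y,y')|:y,y'\in X\cap\overline{B_{Cd}(x)}\big\}.
\end{equation}

\subsection{Rough boundary conditions\label{subsec:rough}}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
It suffices to achieve (Taming) up to a positive factor.

(a) The form $\lambda=\sum\big(h_j(x)-y_j\big)\rmd x_j$ is Lipschitz and
is zero on the graph. Let $2k<2$ be the norm in the statement. For
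$v=\xi+\rmi\eta$ we have
\[
\rmd\lambda(v,\rmi v)=|v|^2+\big\langle(Dh-Dh^T)\eta,\xi\big\rangle
\geq(1-k)|v|^2.
\]
As $\rmd\lambda$ is bounded, it tames $J$ uniformly near $p$.

In the other two cases let $\lambda_0$ be a smooth, resp., analytic
primitive of $\omega$. Let $X$ be the intersection of the given set with
a small closed ball $B$ about $p$. We will apply
Section \ref{subsec:whitney} with $h=\lambda_0$ and take
$\lambda=\lambda_0-\rmd F$. Then $\rmd\lambda=\omega$ tames $J$ near
$p$.

(b) The bounded form $\pi^*\lambda_0$ is closed, so it has a Lipschitz
primitive $f$. For $x\in X$ the differential of
$f-(\lambda_0)_x\circ\pi$ is $O(r)$ on $B_r(x)$. Hence
$\varpi(x,y)=O(|x-y|^2)$ on $X$. So $\lambda$ is Lipschitz and is zero
on $X$.

(c) By the uniformization theorem \cite[Theorem 0.1]{bm88} the given set
is the image of a proper analytic map $\vartheta$ defined on a real
analytic manifold. On an open dense subset $\vartheta$ maps locally into
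single strata, so $\vartheta^*\lambda_0$ is closed. Its local primitives
are locally constant on the compact analytic set $\vartheta^{-1}(p)$,
which is locally connected by piecewise analytic arcs. Normalised to
vanish on that set, they patch to an analytic primitive $g$ on a
neighbourhood of it.

Write $x=\vartheta(a)$ and $y=\vartheta(b)$, and consider
\[
G(a,b)=g(b)-g(a)-(\lambda_0)_x(y-x).
\]
Along any curve
$\dot G=\big((\lambda_0)_y-(\lambda_0)_x\big)\dot y
-(D_{\dot x}\lambda_0)(y-x)$. Therefore,
\begin{equation}
\label{eq:dG}
|\dot G|\leq C|x-y|\big(|\dot x|+|\dot y|\big).
\end{equation}
The {\L}ojasiewicz gradient inequality \cite{bm88,lo65} states that
$|G|\leq C|\rmd G|^{1+\alpha}$, for some $\alpha\in(0,1]$, near any zero
of an analytic function $G$. We apply it along
$\vartheta^{-1}(p)\times\vartheta^{-1}(p)$. For $B$ small this yields
\begin{equation}
\label{eq:loj}
|G|\leq C|x-y|^{1+\alpha}
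\quad\text{on}\quad\vartheta^{-1}(B)\times\vartheta^{-1}(B).
\end{equation}
In particular $g=f\circ\vartheta$ for a function $f$ on $X$, and
$G=\varpi(x,y)$. So \eqref{eq:whitney} holds with $\mu(t)=t^{\alpha}$,
and \eqref{eq:whitneybound} gives (Dini).

Fix $q\in X$ and put $Q=|x-y|^2\big(|x-q|^2+|y-q|^2\big)$. We claim that
$G^2\leq C_qQ$ on the same compact set. Otherwise the semianalytic set
$\{(a,b,\tau):Q<\tau G^2\}$ has a limit point with $\tau=0$. The curve
selection lemma \cite{lo65} then gives an analytic arc, with parameter
$t\geq0$, along which $G\neq0$ for $t>0$ and $Q/G^2\ra0$ as $t\ra0$. By
\eqref{eq:loj} this forces $x(0)=y(0)=q$, $G(0)=0$, and $x\not\equiv y$.
Let $k$ and $\ell$ be the orders of vanishing of $x-y$ and of
$(x-q,y-q)$. Then \eqref{eq:dG} gives $G=O(t^{k+\ell})=O(\sqrt Q)$, a
contradiction.

The claim and \eqref{eq:whitneybound} imply
$|\lambda_x|\leq C_q'|x-q|$. This is (Osgood) with $\sigma(t)=t$.
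\end{proof}

\subsection{The model of a complex point\label{subsec:model}}

Let $p$ be elliptic or hyperbolic. Near $p$ the set $S=\{\beta=0\}$ is
an $(n-2)$-manifold along which $H$ is a complex line bundle and
$TL=TS\oplus H$. Hence $TM|_S$ is the sum of $H$, a further complex line
bundle, and $TS\oplus JTS$. A tubular neighbourhood construction gives
coordinates $(z,w,\zeta)\in\C\times\C\times\C^{n-2}$ centred at $p$,
where $\zeta=s+\rmi t$, such that
\[
L=\{w=0,\,t=0\},\qquad S=L\cap\{z=0\},\qquad J=\rmi\ \text{ along }S.
\]
The linear part of $J-\rmi$ at $p$ anticommutes with $\rmi$. So its term
that is linear in $z$ and maps the $z$-direction to the $w$-direction
has the form $v\mapsto2\rmi\,b(z)\bar v_z$ with $b(z)=b_1z+b_2\bar z$.
We define the {\bf model structure} by
\[
J_0v=\rmi v+\big(0,2\rmi\,b(z)\bar v_z,0\big).
\]
Its $(1,0)$-forms are spanned by $\rmd z$, $\rmd w+b\,\rmd\bar z$, and
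$\rmd\zeta$. Wedging the $(1,0)$-parts of $\rmd z,\rmd w,\rmd\zeta$ with
respect to $J$ shows that $\beta$ equals $b(z)+O(|z|^2)$ on the
$z$-axis, up to a constant factor. Thus $p$ is elliptic if $|b_1|>|b_2|$
and hyperbolic if $|b_1|<|b_2|$.

Off $S$ we use the weight and the norm
\[
R=\big(|z|^2+|w|+|t|^2\big)^{1/2},\qquad
\|v\|^2=|v_z|^2+R^{-2}|v_w|^2+|v_{\zeta}|^2.
\]
Given $\delta>0$ we can arrange that
\begin{equation}
\label{eq:close}
\|J-J_0\|\leq\delta\quad\text{on }U\setminus S
\end{equation}
for a neighbourhood $U\subset\{R<1\}$ of $p$. To see this substitute
$\kappa\zeta$ for $\zeta$, which does not change $J_0$. All entries of
$J-J_0$ are $O(R)$. Hence only those that map the $z$- and
$\zeta$-directions to the $w$-direction need attention. They are bounded
by $CR(\kappa+R+|s|)$, with $C$ independent of $\kappa\leq1$. Choose
first $\kappa$ and then $U$ small.

\subsection{Hyperbolic points}

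A hyperbolic quadric lifts to a pair of totally real planes under a
branched double cover, see \cite{bk91,fs91}. The potential $\rho_0$
below comes from a quadratic potential on the cover that makes both
planes Lagrangian, cf.\ \cite{ds95} for the role of such potentials in
complex analysis.

\begin{lem}
\label{lem:hyperbolic}
Every hyperbolic point lies in a Stokes chart.
\end{lem}

\begin{proof}
We first construct $\lambda$ in the model. The functions $z$,
$W=w+b(z)^2/(2b_2)$, and $\zeta$ are $J_0$-holomorphic coordinates.
Write $\rmd^cf=-\rmd f\circ J_0$ and
\[
\rho_0=|W|+a|z|^2+|t|^2,\qquad a=\frac{|b_2|^2-|b_1|^2}{2|b_2|}>0.
\]
This function is strictly plurisubharmonic on $\{W\neq0\}$, which
contains $L\setminus S$. Pulled back to $L\setminus S$ we have
\[
\rmd^c|W|=|W|\,\rmd\arg W=\frac{|b|^2}{|b_2|}\,\rmd\arg b
=-2a|z|^2\rmd\arg z=-a\,\rmd^c|z|^2.
\]
So $\rmd^c\rho_0$ vanishes on $T(L\setminus S)$.

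The dilations $(z,w,\zeta)\mapsto(\tau z,\tau^2w,\tau\zeta)$ and the
translations in $s$ preserve $J_0$ and $L$. They generate a group that
acts on $\C^n\setminus S$ with compact quotient. Let $\chi$ be an
invariant cut-off function that equals $1$ near $L\setminus S$ and $0$
near $\{W=0\}\setminus S$. Put
\[
N_{\eps}=\big(|W|^2+\eps(|z|^2+|t|^2)^2\big)^{1/2},\qquad
\rho=\chi|W|+(1-\chi)N_{\eps}+a|z|^2+|t|^2.
\]
The function $N_{\eps}$ is convex in $(z,W,\zeta)$. Off $S$ it is smooth
and strictly subharmonic in $W$. Hence $\rho$ is strictly
plurisubharmonic outside the support of $\chi$. On that support
$\rho\ra\rho_0$ in $C^2_{\loc}$ as $\eps\ra0$. We fix $\eps$ so small
that $\rho$ is strictly plurisubharmonic on all of $\C^n\setminus S$.

Let $X$ be the vector field with components $(0,w,\rmi t)$ and set
\[
\lambda_0=\rmd^c\rho,\qquad F=\lambda_0(X),\qquad
\lambda=\lambda_0-\rmd F,
\]
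all extended by zero over $S$. Then $F=0$ on $L$. Since $\lambda_0$
vanishes on $T(L\setminus S)$, the covector $\lambda$ is zero at each
point of $L$. A dilation multiplies $R$ and $\|\,.\,\|$ by $\tau$, and
$\rho$, $F$, $\lambda$ by $\tau^2$. By compactness of the quotient we
obtain, off $S$,
\begin{gather*}
cR^2\leq\rho\leq CR^2,\qquad|F|\leq CR^2,\qquad
\|\rmd\rho\|+\|\lambda_0\|+\|\rmd F\|\leq CR,\\
\|\lambda\|\leq C\big(|w|/R+|t|\big),\qquad
\|\rmd\lambda\|+\|J_0\|\leq C,\qquad
\rmd\lambda(v,J_0v)\geq c\|v\|^2.
\end{gather*}
These constants depend on the model only.

Now choose $U$ as in \eqref{eq:close} with $\delta$ small. On $U$ the
form $\lambda$ is bounded, $\rho$ and $F$ are Lipschitz, and
$\|\lambda\|\leq C\dist(\,.\,,L)^{1/2}$ because $|w|\leq R^2$. Let
$u\co\Omega\ra U$ be holomorphic. Almost everywhere on $u^{-1}(S)$ both
$u_x$ and $Ju_x$ are tangent to the totally real manifold $S$, so
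$\nabla u=0$. Put $e=0$ there and $e=\rmd\lambda(u_x,Ju_x)$ elsewhere.
Then $e$ is comparable to $\|u_x\|^2$. This gives (Bounds) with
$\mu(t)=C\sqrt t$, once $\lambda$ is multiplied by a constant. It also
gives
\begin{equation}
\label{eq:crude}
e\leq C|\nabla u|^2/\rho(u)\quad\text{off }u^{-1}(S).
\end{equation}

By Lemma \ref{lem:stokes} and a partition of unity, (Stokes) holds for
test functions supported off $u^{-1}(S)$. Let $\phi\geq0$ be any test
function. We do not yet know that $\phi e$ is integrable. Choose a
smooth non-decreasing function $\eta$ that equals $0$ on $[0,1/2]$ and
$1$ on $[1,\infty)$. Set
\[
\eta_k=\eta\big(2^k\rho(u)\big),\qquad
\Omega_k=\big\{2^{-k-1}<\rho(u)<2^{-k}\big\},\qquad
m_k=\int_{\{\rho(u)\geq2^{-k}\}}\phi\,e.
\]
The function $\phi F(u)$ has zero boundary values, so
$\int\rmd\big(\phi F(u)\big)\wedge\rmd\eta_k=0$. With this, (Stokes) for
$\phi\eta_k$ reads
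\begin{equation}
\label{eq:shell}
\int\phi\eta_ke=-\int\eta_k\,\rmd\phi\wedge u^*\lambda
-\int\phi\,\rmd\eta_k\wedge u^*\lambda_0
+\int F(u)\,\rmd\phi\wedge\rmd\eta_k.
\end{equation}
The first term on the right is bounded in $k$. The third is at most
$C\int_{\Omega_k}|\rmd\phi||\nabla u|$ in absolute value and tends to
zero. For the second observe that
\[
(\rmd\rho\wedge\lambda_0)(v,J_0v)=\rmd\rho(v)^2+\rmd\rho(J_0v)^2\geq0.
\]
By \eqref{eq:close} the density of $\rmd\eta_k\wedge u^*\lambda_0$ thus
lies between $-C\delta e$ and $Ce$ on $\Omega_k$, and it vanishes
elsewhere. Here $C$ depends on the model only, so we may assume
$C\delta\leq1/3$. Hence there is a constant $B$ with
\[
m_k\leq B+\tfrac13(m_{k+1}-m_k),
\qquad\text{that is,}\qquad m_{k+1}-B\geq4(m_k-B)
\]
for all $k$. But $m_k=O(2^k)$ by \eqref{eq:crude}. Consequently
$m_k\leq B$ for all $k$, and $\phi e$ is integrable. Then the second
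term in \eqref{eq:shell} tends to zero as well, and (Stokes) follows in
the limit.
\end{proof}


\section{Necks shrink\label{sec:necks}}

In this section we prove Theorem \ref{mainthm}. Only the existence of
Stokes charts will be used.

\subsection{Convention}

Let $K\subset M$ and $K_L\subset K\cap L$ be compact sets that contain
the given discs and their boundaries. A Stokes chart for $L$ is also one
for $K_L$. Points outside $K_L$ have Stokes charts for $K_L$ too, given
by a local primitive of a constant taming form. From now on we write $L$
for $K_L$, and all maps take values in $K$.

By Lemmas \ref{lem:stokes} and \ref{lem:hyperbolic} we can cover $K$ by
finitely many Stokes charts with a common modulus $\mu$. We may assume
that each is a relatively compact coordinate ball on which a constant
form tames $J$. Fix $r_0>0$ such that every ball of radius $r_0$ with
centre in $K$ lies in one of them.

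\subsection{Monotonicity}

Both parts of the following lemma rest on a De Giorgi type iteration.
Let $I$ be a non-decreasing function on $(-\infty,r)$ that is zero for
$t\leq0$ and positive for $t>0$. Suppose that $I(t)\leq b$ implies
$I(t-s(b))\leq b/4$ for all $b>0$, where $s(b)>0$. Then
\begin{equation}
\label{eq:iterate}
I(t)\leq b\quad\text{implies}\quad t\leq\sum_{k\geq0}s(4^{-k}b).
\end{equation}
Part (i) is classical for smooth maps, as is part (ii) for smooth
Lagrangians, see \cite{gr85,si94} and \cite{cel10}.

\begin{lem}
\label{lem:monotone}
There are a constant $c_0$ and a function $\Phi$ with $\Phi(a)\ra0$ as
$a\ra0$ such that the following holds. Let $\Omega\subset\Hp$ be bounded
and relatively open, let $u$ be continuous on $\overline{\Omega}$ and
holomorphic on $\Omega$, and let $x\in u(\Omega)$. Assume that
$\dist(u,x)\geq r>0$ on $\overline{\Omega}\setminus\Omega$.
\begin{itemize}
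\item[(i)] If $\Omega\cap\R=\emptyset$ and $r\leq r_0$, then
$r^2<c_0^2\int_{\Omega}|\nabla u|^2$.
\item[(ii)] In general, $E(u;\Omega)\leq a$ implies $r\leq\Phi(a)$.
\end{itemize}
\end{lem}

\begin{proof}
The preimage of any neighbourhood of $x$ carries positive energy.
Otherwise $u^{-1}(x)$ would be open and compact in $\Hp$.

(i) Up to a change of constants we may work in a chart with the
Euclidean metric and a constant taming form $\omega_0$, and assume that
$g=|u-x|<r$ on $\Omega$. Put $I(t)=\int_{\{g<t\}}|\nabla u|^2$ and let
$0<t-s<t<r$. Near the compact set $\{g\leq t\}$ approximate $u$ in
$C^0\cap W^{1,2}$ by smooth maps $u_k$. By the coarea formula $|u_k-x|$
has a regular value $\tau_k\in(t-2s/3,t-s/3)$ whose level set is mapped
to loops of total length $\ell_k\leq3I(t)/s+o(1)$. The isoperimetric
inequality for loops gives
\[
\int_{\{|u_k-x|<\tau_k\}}u_k^*\omega_0\leq C\ell_k^2.
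\]
Since $u_k^*\omega_0\ra u^*\omega_0\geq c|\nabla u|^2$ in $L^1$, we
obtain $I(t-s)\leq CI(t)^2/s^2$. Now apply \eqref{eq:iterate} with
$s(b)=2\sqrt{Cb}$.

(ii) It suffices to consider $r\leq r_0$, because for $a$ not small we
can take $\Phi(a)$ to be the diameter of $K$. Put $g=\dist(u,x)$. The
set $\{g<r\}$ is mapped to one Stokes chart, and we let
$I(t)=\int_{\{g<t\}}e$. We use test functions that are piecewise linear
in $g$. The one that drops from $1$ to $0$ on
$[r-2\sqrt a,r-\sqrt a]$ gives
\[
I(r-2\sqrt a)\leq C\sqrt a=:b_0,
\]
because $\lambda$ is bounded.

Suppose that $I(t)\leq b$. If $g(z)\leq t-c_0\sqrt b$, then
$\dist(u(z),L)\leq c_0\sqrt b$. Indeed, otherwise the preimage of the
ball of radius $c_0\sqrt b$ about $u(z)$, which lies in $\{g<t\}$, would
violate (i). So (Stokes) and (Bounds) yield
\[
I\big(t-c_0\sqrt b-s\big)\leq\frac{\mu(c_0\sqrt b)}{s}\,b
\]
for all $s>0$. Therefore \eqref{eq:iterate} applies with
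$s(b)=c_0\sqrt b+4\mu(c_0\sqrt b)$, and
\[
r\leq2\sqrt a+2c_0\sqrt{b_0}
+4\sum_{k\geq0}\mu\big(2^{-k}c_0\sqrt{b_0}\big).
\]
The right hand side tends to zero with $a$ because $\mu$ is Dini.
\end{proof}

\begin{lem}
\label{lem:escape}
There is $d_0>0$ such that every non-constant holomorphic disc passes
through a point at distance at least $d_0$ from $L$.
\end{lem}

\begin{proof}
Choose smooth functions $\psi_j$, compactly supported in the Stokes
charts, with $\sum\psi_j^2=1$ on $K$. Let $d$ be the maximum of
$\dist(u,L)$. The formula (Stokes) is local and conformally invariant,
so it applies on $\D$ to $\phi=\psi_j(u)^2$. Together with (Bounds) and
the Cauchy-Schwarz inequality it gives
\[
\int\psi_j(u)^2|\nabla u|^2\leq\int\psi_j(u)^2e
\leq4\mu(d)^2\int\big|\nabla(\psi_j\circ u)\big|^2.
\]
Summing over $j$ we get $E(u)\leq C\mu(d)^2E(u)$.
\end{proof}

\subsection{Long annuli with small energy}

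For $z\in\Hp$ let $B_{\eps}(z)$ be the open distance disc in $\Hp$, and
let $A_z(\delta,\eps)=B_{\eps}(z)\setminus\overline{B_{\delta}(z)}$.

\begin{lem}
\label{lem:annuli}
There are $\hbar>0$ and a function $\kappa$ with $\kappa(T)\ra0$ as
$T\ra\infty$ such that the following holds. If $u$ is holomorphic on
$A_z(\delta,\eps)$ with energy at most $\hbar$, then on
$A_z(\rme^T\delta,\rme^{-T}\eps)$ both the energy of $u$ and the
diameter of its image are at most $\kappa(T)$. The same is true for the
pair of discs $B_{\eps}(z)$ and $B_{\rme^{-T}\eps}(z)$.
\end{lem}

\begin{proof}
Write $A_T=A_z(\rme^T\delta,\rme^{-T}\eps)$ and suppose that
$E(u)\leq a$. Let $\ell(r)$ be the length of the image of the circle or
circular arc of radius $r$ about $z$. Then
$\int\ell(r)^2\,\rmd r/r\leq4\pi a$. So there are radii
$r_1\in(\delta,\rme\delta)$ and $r_2\in(\eps/\rme,\eps)$ with
$\ell(r_j)^2\leq4\pi a$. By Lemma \ref{lem:monotone} the connected set
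$u\big(A_z(r_1,r_2)\big)$ lies within distance $\Phi(a)$ of the union of
these two curves. Hence $u(A_1)$ has diameter at most
$\Psi(a):=2\sqrt{4\pi a}+4\Phi(a)$.

Choose $\hbar$ with $\Psi(\hbar)<r_0$. Then $u(A_1)$ lies in a Stokes
chart. As $\lambda$ is bounded, (Stokes) for $\phi=\psi^2$ implies
\[
\int\psi^2|\nabla u|^2\leq C\int|\nabla\psi|^2.
\]
For $T>2$ let $\psi$ be $0$ off $A_2$, $1$ on $A_T$, and linear in the
logarithm of the radius in between. This gives $E(u;A_T)\leq C/(T-2)$.
By the first part $u(A_{T+1})$ has diameter at most
$\Psi\big(C/(T-2)\big)$. For discs omit the inner end throughout.
\end{proof}

Letting $\delta$ tend to zero we obtain the {\bf removal of
singularities}. A holomorphic map of finite energy has a limit at any
interior or boundary puncture, and hence extends holomorphically.

\subsection{Convergence modulo bubbling}

\begin{lem}
\label{lem:modulo}
Let $\Omega$ be $\D$, $\Hp$, or $\C$. Let $w^{\nu}$ be holomorphic maps
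of bounded energy on open sets that exhaust $\Omega$. Then there are a
subsequence, a finite set $Z\subset\Omega$ of {\bf bubble points}, and a
holomorphic disc or sphere $w$ such that:
\begin{itemize}
\item $w^{\nu}\ra w$ in $C^0_{\loc}\cap W^{1,2}_{\loc}$ on
$\Omega\setminus Z$.
\item The energy measures of $w^{\nu}$ converge weakly on $\Omega$ to
that of $w$ plus one atom of {\bf mass} at least $\hbar$ at each point
of $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Pass to a subsequence whose energy measures converge, and let $Z$ be the
set of atoms of mass at least $\hbar$. By Lemma \ref{lem:annuli} the
sequence is equicontinuous at each point outside $Z$. A subsequence
converges on $\Omega\setminus Z$ locally uniformly and weakly in
$W^{1,2}_{\loc}$. The limit $w$ is holomorphic and its singularities are
removable. It remains to prove strong convergence off $Z$.

Near an interior point take a chart in which $|J-\rmi|\leq1/2$. The
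difference $f=w^{\nu}-w$ satisfies
\[
f_x+\rmi f_y=\big(\rmi-J(w^{\nu})\big)f_y+\big(J(w)-J(w^{\nu})\big)w_y.
\]
For a cut-off function $\psi$ it follows that
\[
\|\nabla(\psi f)\|_{L^2}=\|(\psi f)_x+\rmi(\psi f)_y\|_{L^2}
\leq\tfrac12\|\nabla(\psi f)\|_{L^2}+o(1).
\]
So the convergence is strong in the interior.

Near a boundary point outside $Z$ all maps eventually take values in one
Stokes chart. The forms $(w^{\nu})^*\lambda$ converge to $w^*\lambda$ in
$L^2_{\loc}$ of the interior, since $\lambda$ is bounded and continuous
off $S$, and $\nabla w=0$ almost everywhere on $w^{-1}(S)$. Being
bounded in $L^2$, they converge weakly up to the boundary. We apply
(Stokes) to both $w^{\nu}$ and $w$ and get, for $\phi\geq0$,
\[
\limsup_{\nu\ra\infty}\int\phi\,|\nabla w^{\nu}|^2
\leq\lim_{\nu\ra\infty}\int\phi\,e_{w^{\nu}}=\int\phi\,e_w.
\]
Let $\phi\leq1$ be equal to $1$ near a boundary interval and have
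support of small measure. Then the right hand side is arbitrarily small.
So no energy accumulates at the boundary, and the convergence is strong
there too.
\end{proof}

\subsection{Soft rescaling}

We follow the scheme of \cite{hs95} and \cite[Section 3.2]{fz15}. As
gradients need not be bounded, we select the scale by a concentration
function, as in \cite{bc85}. Let $w^{\nu}\ra w$ be as in
Lemma \ref{lem:modulo}, and let $z_0$ be a bubble point of mass $m_0$.
In a M\"obius coordinate we may assume that the domain is $\Hp$ near
$z_0$.

\begin{lem}
\label{lem:rescale}
For a subsequence there are maps $\varphi^{\nu}(z)=c^{\nu}+r^{\nu}z$
with $c^{\nu}\ra z_0$ and $0<r^{\nu}\ra0$, where $c^{\nu}$ is real if
$z_0$ is, such that $w^{\nu}\circ\varphi^{\nu}$ converges modulo
bubbling to a disc $v$ if $z_0$ is real, and to a sphere $v$ otherwise.
Let $m_1,\ldots,m_{\ell}$ be the masses of its bubble points. Then:
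\begin{itemize}
\item[(i)] There are $R,\eps>0$ such that, for each $T$ and all large
$\nu$, the energy of $w^{\nu}$ on the {\bf neck}
$A_{c^{\nu}}(\rme^TRr^{\nu},\rme^{-T}\eps)$ and the diameter of its
image are at most $\kappa(T)$.
\item[(ii)] We have $v(\infty)=w(z_0)$ and
$m_0=E(v)+m_1+\ldots+m_{\ell}$.
\item[(iii)] Either $m_j\leq m_0-\hbar/2$ for $j=1,\ldots,\ell$, or $v$
is a disc with exactly one bubble point, which is interior.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\eps$ such that $B_{3\eps}(z_0)$ contains no other bubble point
and eventually carries energy at most $m_0+\hbar/2$. Among the discs
with centre in $\overline{B_{\eps}(z_0)}$ on which $w^{\nu}$ has energy
$m_0-\hbar/2$ choose one of least radius, say
$B_{\delta^{\nu}}(z^{\nu})$ with $z^{\nu}=x^{\nu}+\rmi y^{\nu}$. Then
$\delta^{\nu}\ra0$ and $z^{\nu}\ra z_0$. Passing to a subsequence we put
\[
(c^{\nu},r^{\nu})=
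\begin{cases}
(z^{\nu},\delta^{\nu})&\text{if $z_0\notin\R$,}\\
(x^{\nu},\delta^{\nu})&\text{if $z_0\in\R$ and
$y^{\nu}/\delta^{\nu}$ is bounded,}\\
(x^{\nu},y^{\nu})&\text{if $z_0\in\R$ and
$y^{\nu}/\delta^{\nu}\ra\infty$.}
\end{cases}
\]
Lemma \ref{lem:modulo} provides $v$. In all cases
$B_{\delta^{\nu}}(z^{\nu})\subset B_{Rr^{\nu}}(c^{\nu})$ for some $R$.
So $A_{c^{\nu}}(Rr^{\nu},\eps)$ carries energy at most $\hbar$, and
Lemma \ref{lem:annuli} gives (i). Letting first $\nu$ and then $T$ tend
to infinity we obtain (ii).

In the first two cases a mass $m_j>m_0-\hbar/2$ would produce a disc of
radius $\delta^{\nu}/2$ with energy above $m_0-\hbar/2$, against
minimality. In the third case $\rmi$ is an atom of mass at least
$m_0-\hbar/2$ and hence a bubble point. By (ii) there is no mass left
for another one.
\end{proof}

\subsection{The bubble tree}

\begin{proof}[Proof of Theorem \ref{mainthm}]
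By Lemma \ref{lem:escape} we can reparametrise the discs so that
$\dist(u^{\nu}(0),L)\geq d_0$. A subsequence converges modulo bubbling
to a disc, the root of the tree. Apply Lemma \ref{lem:rescale} at each
bubble point, attach $v$ at its point $\infty$, and repeat with the
bubble points of $v$. By (iii) the mass drops by at least $\hbar/2$
within any two successive steps. So the process ends with a finite tree.
By (ii) the maps agree at the nodes.

By (ii) and (iii) a constant $v$ has at least two bubble points or is a
disc with an interior one. So all vertices but the root are stable. If
the root is constant, its value lies in $L$, and therefore $0$ is a
bubble point. If there is a second bubble point, the root is stable. If
not, we delete the root and regard the adjacent sphere as pointed.

The $\varphi_{\alpha}^{\nu}$ are the composites of the rescalings, and
(Rescaling) and (Map) hold by construction. By (ii) and induction the
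mass of each bubble point is the energy of the subtree attached to it.
In particular $E(u^{\nu})\ra E(\mathbf u)$. This gives (Energy) at the
bubble points and, by subtraction, at the points $\infty$.

For $T$ and then $\nu$ large the necks are disjoint. Their complement in
$\D$ has one piece for each vertex $\alpha$, and
$(\varphi_{\alpha}^{\nu})^{-1}$ maps this piece into a compact subset of
$\Sigma_{\alpha}\setminus Z_{\alpha}$ that does not depend on $\nu$.
This defines $\pi^{\nu}$ on the pieces. Extend it over each neck by
pinching the middle curve and mapping the two halves onto the two
omitted discs. A deleted root is collapsed to $\infty$. By (Map), (i),
and the continuity of $\mathbf u$, the upper limit in $\nu$ of
$\sup\dist(u^{\nu},\mathbf u\circ\pi^{\nu})$ tends to zero as
$T\ra\infty$. A diagonal choice of $T$ gives (Neck).

Finally, let the original set $L$ be a neighbourhood retract. Then
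sufficiently close maps $(\D,\partial\D)\ra(K,K_L)$ are homotopic as
maps to $(M,L)$. This applies to $u^{\nu}$ and
$\mathbf u\circ\pi^{\nu}$.
\end{proof}


\section{Compactness fails\label{sec:fails}}

In this section we prove Theorems \ref{thm:generic} and
\ref{thm:modulus}. At an elliptic point, or without the Osgood
condition, energy gets lost. Without the Dini condition the discs can
grow thin tentacles of definite length.

\subsection{Small discs\label{subsec:small}}

Suppose that $L$ is locally compact and bounds non-constant holomorphic
discs $v^{\nu}$ that shrink to a point of $L$, with $E(v^{\nu})\ra0$.
Then Gromov compactness fails. Indeed, for suitable integers $k_{\nu}$
the discs $v^{\nu}(z^{k_{\nu}})$ have energy in $[1,2]$, while every
component of a limit would be constant.

For example, the graph of $h(x_1,x_2)=(x_2,-x_1)$ is a complex line and
so contains small discs. Here $h$ has Lipschitz constant $1$ and
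$\|Dh-Dh^T\|=2$. Hence the bound in Theorem \ref{thm:examples}(a) is
optimal.

\subsection{Elliptic points}

The discs in the next lemma are due to Bishop \cite{bi65} and, for
non-integrable $J$, to Sukhov and Tumanov \cite{st05}. We recall the
argument.

\begin{lem}
\label{lem:elliptic}
Gromov compactness fails for every submanifold with an elliptic point.
\end{lem}

\begin{proof}
In Section \ref{subsec:model} rescale $w$ so that $b_1=1$. Then
$q(z)=|z|^2+\operatorname{Re}(b_2\bar z^2)$ is positive definite,
$W=w+q(z)$ is $J_0$-holomorphic, and $L=\{W=q(z),\,t=0\}$. Let $f$ be a
Riemann map onto $\{q<1\}$. The $J_0$-holomorphic disc
$(z,W,\zeta)=(f,1,0)$ has its boundary in the totally real part of $L$.
The linearised boundary condition is triangular, with scalar
Riemann-Hilbert problems of Maslov indices $2,0,\ldots,0$ on the
diagonal. So the linearised Cauchy-Riemann operator is onto.

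The maps $(z,w,\zeta)\mapsto(\tau z,\tau^2w,\tau^{3/2}\zeta)$ preserve
$L$. By Taylor expansion the pull-backs of $J$ converge to $J_0$ in
$C^{\infty}_{\loc}$ as $\tau\ra0$. By the implicit function theorem the
disc persists for small $\tau$. Scaling back gives non-constant
$J$-holomorphic discs of energy $O(\tau^2)$ that shrink to the elliptic
point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
In view of Theorem \ref{mainthm}, Theorem \ref{thm:examples}(a), and
Lemma \ref{lem:elliptic} it suffices to show that, generically, each
complex point is hyperbolic or a limit of elliptic points.

Choose a connection with $\nabla J=0$ whose torsion is a multiple of the
Nijenhuis tensor, see \cite[Chapter IX]{kn69}. The torsion vanishes on
complex lines. We describe the $2$-jet of a submanifold at $x$ by its
tangent space $P$ and its symmetrised second fundamental form
$B\co P\times P\ra T_xM/P$. For $0\neq v\in P\cap JP$ and a complex
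linear form $\xi\neq0$ that annihilates $P$ put
\[
b_{v,\xi}(X)=\xi B(X,Jv)-\rmi\,\xi B(X,v),\qquad X\in\C v.
\]
If $P\cap JP=\C v$, then $\rmd\beta|_{\C v}$ is a non-zero multiple of
$b_{v,\xi}$. This follows by differentiating the value of the
$(n,0)$-form on a frame of $TL$ that starts with $v,Jv$ at $x$.

Let $(P,B)$ be neither totally real nor hyperbolic. Then
$\det b_{v,\xi}\geq0$ for some $v$ and $\xi$. This is clear if
$P\cap JP$ is a line. Otherwise the annihilator of $P$ has complex
dimension at least two, and we can choose $\xi$ so that the antilinear
part of $b_{v,\xi}$ vanishes. Adding to $B$ a $J$-invariant metric times
a small vector changes only the complex linear part of $b_{v,\xi}$, by
any small amount we wish. So we can make the determinant positive. Then
we move $P$ slightly, subject to $\C v\subset P\subset\ker\xi$, to
achieve $P\cap JP=\C v$. Thus $(P,B)$ is a limit of elliptic jets.

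In the typical fibre of the bundle of $2$-jets the elliptic jets form a
semialgebraic set that is invariant under $\mathrm{GL}(n,\C)$. Hence the
bundle has a Whitney stratification in which they are a union of finitely
many strata. By Thom's transversality theorem the embeddings whose
$2$-jet is transverse to all strata form a residual set. For a
transverse map the preimage of the closure of a stratum is the closure
of its preimage, because Whitney stratifications are locally trivial,
see \cite[Chapters I and II]{gwpl76}. This proves the assertion.
\end{proof}

\subsection{Lagrangian graphs}

Let $L$ be the graph of a closed form $h$ of class $C^{\mu}$. Then
$\lambda=\sum(h_j-y_j)\rmd x_j$ is a primitive of the standard
symplectic form, and locally
$|\lambda|\leq C\mu\big(\dist(\,.\,,L)\big)$. If $\mu$ is Dini and
Osgood, Theorem \ref{mainthm} applies. The converse in
Theorem \ref{thm:modulus} is the content of the two propositions below.

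In both we identify $\R^{2m}$ with $\C^m$ and use the form
\[
\alpha=\sum_{j=1}^m\big(x_{2j}\,\rmd x_{2j-1}-x_{2j-1}\,\rmd x_{2j}\big).
\]
The map $\iota(x)=x+\rmi\alpha_x$ from $\C^m$ to $\C^{2m}$ is complex
linear. So if $v\co\D\ra\C^m$ is holomorphic and $h=\alpha$ at all
points of $v(\partial\D)$, then $\iota\circ v$ is a holomorphic disc
with boundary on the graph of $h$. We normalise $\mu(1)=1$, so that
$\mu(t)\geq t$ on $[0,1]$.

\subsection{Without the Osgood condition}

We combine the idea of Whitney's function that is not constant on an arc
of critical points \cite{wh35} with a holomorphic version of Assouad's
snowflake embedding \cite{as83}.

\begin{prop}
If $\mu$ is not Osgood, then Gromov compactness fails for an exact
Lagrangian graph of class $C^{\mu}$ in $\C^{24}$.
\end{prop}

\begin{proof}
Let $t_k=2^{-k/2}$ for $k\geq0$. The hypothesis implies that
$\sum t_k/\mu(t_k)$ is finite. Put
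\[
\eps_k=c\sum_{j\geq0}2^{-|k-j|/2}\frac{t_j}{\mu(t_j)},\qquad
a_k=\big(2^{-k}\eps_k\big)^{1/2},
\]
with $c$ so small that all $\eps_k\leq1$. Then $a_k\leq t_k$. As
$\mu(t)/t$ is non-increasing, we find
\begin{equation}
\label{eq:ak}
\sum2^ka_k^2<\infty,\qquad
2^{-3/4}\leq\frac{a_{k+1}}{a_k}\leq2^{-1/4},\qquad
a_k\mu(a_k)\geq c\,2^{-k}.
\end{equation}
Let $\mathbf e_k$ be the standard basis of $\C^{12}$, indexed modulo
$12$. The map
\[
v(z)=\sum_{k\geq0}a_kz^{2^k}\mathbf e_k
\]
is continuous on $\D$ and has finite energy.

Consider $x=v(\rme^{\rmi\theta})$ and
$x'=v(\rme^{\rmi(\theta+\delta)})$ with $0<\delta\leq\pi$. Choose $k$
such that $\pi/2<2^k\delta\leq\pi$. The $k$-th term contributes at least
$\sqrt2\,a_k$ to the $\mathbf e_k$-component of $x'-x$. By \eqref{eq:ak}
the lower terms contribute at most $\pi a_k/7$ to that component, and
the higher ones at most $2a_k/7$. Hence
\begin{equation}
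\label{eq:snow}
|x'-x|\geq a_k/2.
\end{equation}
In particular $v$ is injective on $\partial\D$.

By \eqref{eq:ak} we also have $|v'(z)|\leq C2^ja_j$ for
$2^{-j-1}\leq1-|z|\leq2^{-j}$. Consider the box
$Q=\{\theta<\arg z<\theta+\delta,\ 1-2^{-k}<|z|<1\}$. Its three inner
sides are mapped to a path $\gamma$ from $x$ to $x'$ of length $O(a_k)$,
and $E(v;Q)\leq C\delta\sum_{j\geq k}2^ja_j^2=O(\delta)$. Define $f$ on
$X=v(\partial\D)$ by
\[
f\big(v(\rme^{\rmi\theta})\big)=
\int_{[0,\rme^{\rmi\theta}]}v^*\alpha
+\int_{\{0<\arg z<\theta\}}v^*\rmd\alpha
-\frac{\theta}{2\pi}\int_{\D}v^*\rmd\alpha.
\]
With sectors counted with multiplicity, the right hand side is
$2\pi$-periodic in $\theta$. Stokes's theorem on the sector of radius
$1-2^{-k}$ below $Q$ gives
\[
f(x')-f(x)=\int_{\gamma}\alpha+\int_Qv^*\rmd\alpha
-\frac{\delta}{2\pi}\int_{\D}v^*\rmd\alpha
=\alpha_x(x'-x)+O(a_k^2+\delta).
\]
The error is $O(2^{-k})$. By \eqref{eq:ak} and \eqref{eq:snow} it is
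$O\big(|x'-x|\,\mu(|x'-x|)\big)$. So $(f,\alpha)$ satisfies
\eqref{eq:whitney} on $X$. If $F$ is the extension, the graph of
$\rmd F$ bounds the disc $\iota\circ v$.

Choose $x_j\ra0$ and $r_j\ra0$ such that the functions
$r_j^2F\big((x-x_j)/r_j\big)$ have disjoint supports. Since
$r\mu(t/r)\leq\mu(t)$ for $r\leq1$, the differential of their sum has
modulus $O(\mu)$. Its graph bounds the small discs
$x_j+r_j\,\iota\circ v$, and Section \ref{subsec:small} applies.
\end{proof}

\subsection{Without the Dini condition}

\begin{prop}
If $\mu$ is not Dini, then Gromov compactness fails for a Lagrangian
graph of class $C^{\mu}$ in $\C^3$.
\end{prop}

\begin{proof}
We attach two tentacles to a square. Let $\rho_0(s)=\max(1-|s|,0)$. For
$\eps=4^{-k}$ with $k$ large define a continuous even function
$\rho_{\eps}$ as follows:
\begin{itemize}
\item On $[1-\eps,2]$ it solves $\rho'=-\rho/\mu(\rho)$ with initial
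value $\eps$. It stays positive because $\mu$ is not Dini.
\item For $s\geq2$ it equals $\max\big(\rho_{\eps}(2)+2-s,0\big)$.
\item On $[0,1-\eps]$ it equals $\rho_0$ plus a multiple of a fixed bump
function supported in $(1/2,3/4)$. The multiple, which is $O(\eps)$, is
determined by $\int_0^{\infty}\rho_{\eps}=1/2$.
\end{itemize}
These functions are uniformly Lipschitz. For $s\geq0$ put
$I_{\eps}(s)=\int_s^{\infty}\rho_{\eps}$. Then
$|I_{\eps}-I_0|\leq C\eps$, and $I_{\eps}=I_0$ on $[0,1/2]$. Moreover,
also for $\eps=0$,
\begin{equation}
\label{eq:tentacle}
I_{\eps}\leq C\rho_{\eps}\,\mu(\rho_{\eps}).
\end{equation}
Indeed, this is trivial on $[0,3/4]$. For $s\geq3/4$ we have
$\rho_{\eps}\leq-\mu(\rho_{\eps})\rho_{\eps}'$ almost everywhere, so
$I_{\eps}(s)\leq\int_0^{\rho_{\eps}(s)}\mu$.

Let $X\subset\R^3$ be the compact set of points
$\big(s,\pm\rho_{\eps}(s),\sqrt{\eps}\big)$ with $0\leq s\leq3$, where
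$\eps=0$ is included. At such a point prescribe the value
$\mp I_{\eps}(s)$ and the covector $x_2\,\rmd x_1$. For two points with
the same sign $\varpi(x,y)=O(|x-y|^2)$. This is because
$I_{\eps}'=-\rho_{\eps}$ is Lipschitz and
$\eps+\eps'\leq C|\sqrt{\eps}-\sqrt{\eps'}|^2$ for $\eps\neq\eps'$. For
opposite signs there is an additional term $2I_{\eps}(s)$ with
$\rho_{\eps}(s)\leq|x-y|$, which is controlled by \eqref{eq:tentacle}.
So \eqref{eq:whitney} holds. Let $F$ be the extension.

Let $O=\R^3\setminus\{x_2=0,\,|x_1|\leq1/2\}$. Let $\chi(x_1)$ be a
cut-off function that equals $0$ for $x_1\leq1/4$ and $1$ for
$x_1\geq1/2$. On $O\cap\{x_1\geq0\}$ put
\[
h'=\rmd\big(\chi F-(1-\chi)\sign(x_2)I_0(x_1)\big).
\]
Extend $h'$ to $O$ so that pull-back by $x_1\mapsto-x_1$ changes its
sign. Near $x_1=0$ it equals $\sign(x_2)\rho_0(x_1)\,\rmd x_1$. Thus
$h=2h'-\rmd(x_1x_2)$ is a closed form of class $C^{\mu}$ on $O$. It
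agrees with $\alpha$ on $X$ and on the mirror image of $X$.

Let $v_{\eps}$ be a Riemann map onto the Jordan domain
$Q_{\eps}=\{|x_2|<\rho_{\eps}(x_1)\}$. The discs
$(\iota\circ v_{\eps},\sqrt{\eps})$ have boundary on the graph of $h$,
have energy $4$, and form a bounded sequence. Suppose that a subsequence
Gromov converges. The limit lies in the complex line
$\iota(\C)\times\{0\}$, which we identify with $\C$. Its spheres are
constant, and its discs have boundary in
$\partial Q_0\cup[-2,-1]\cup[1,2]$. By the open mapping theorem a
non-constant such disc has image $\overline{Q_0}$, and so has energy at
least $4$. Hence there is exactly one non-constant component, and by
stability the tree has a single vertex. By (Map) the reparametrised
discs then converge uniformly on $\D$. This is impossible, since all
$Q_{\eps}$ with $\eps>0$ contain the point $2\notin\overline{Q_0}$.
\end{proof}


\section{Generalizations\label{sec:general}}

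\subsection{Variation of almost complex structures}

If all points of $L$ are weakly totally real, Theorem \ref{mainthm}
holds for $J^{\nu}$-holomorphic discs, where the continuous structures
$J^{\nu}$ converge to $J$ locally uniformly. Indeed, after doubling
$\lambda$ the charts of Lemma \ref{lem:stokes} serve all structures
close to $J$. So the constants in Section \ref{sec:necks} are uniform.
In the proof of Lemma \ref{lem:modulo} one replaces $J(w^{\nu})$ by
$J^{\nu}(w^{\nu})$.

\subsection{Variation of boundary conditions}

In addition, the boundaries may lie on compact sets $L^{\nu}$ that
converge to a compact set $L$ in the sense of Hausdorff. Assume that each
point of $L$ has a neighbourhood with forms $\lambda^{\nu}$ and
$\lambda$ that satisfy (Taming), (Dini), and (Osgood) for $L^{\nu}$ and
$L$, respectively. Assume also that $\lambda^{\nu}\ra\lambda$ uniformly,
and that $\mu$ and the bound on $\rmd\lambda^{\nu}$ do not depend on
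$\nu$. Then the constants are again uniform, and the same proof yields a
Gromov convergent subsequence. By the formula for $\lambda$ in
Section \ref{subsec:rough} this includes $C^1$-convergence of totally
real embeddings of a closed manifold to a totally real embedding.

\subsection{Limitations}

The hypothesis of Theorem \ref{mainthm} is needed only on a compact set
that contains the boundaries. So on a generic submanifold with elliptic
points compactness still holds for sequences whose boundaries stay away
from those points. We have not described the limits of the remaining
sequences. Nor do we claim that our hypothesis is necessary for an
arbitrary set $L$; necessity is proved only in the sense of Theorems
\ref{thm:generic} and \ref{thm:modulus}. Curves of higher genus and
corners between non-Lagrangian branches, which are considered in
\cite{is00,is02}, are not treated here.


\end{document}
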